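\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\par\underline{\emph{#1}}:}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

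\title{Heat potentials and the hysteretic limit\\
of a discrete forward-backward diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helmers and Herrmann proved that single-interface solutions of a bilinear
forward-backward diffusion lattice converge, under parabolic scaling, to the
unique solution of a free boundary problem with hysteresis. We give a simpler
proof of their theorem, assuming only a Lipschitz bound for the initial data.

The idea is to treat the interface curve as the only unknown. The contributions
of the microscopic phase transitions form a Riemann sum for the heat potential
of this curve, so no H\"older or Sobolev estimates are needed for them on the
lattice. Uniqueness of the limit follows by sliding one interface against
another and comparing two Gaussian integrals.
\end{abstract}

{\small
\noindent Keywords: \emph{forward-backward lattice diffusion, Stefan problem
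with hysteresis, heat potentials}

\noindent MSC (2010): 34A33, 35R25, 35R35, 74N30

\tableofcontents}

\section{Introduction}

Diffusion equations with a non-monotone constitutive law, such as those used in
image processing \cite{PM90} and in the theory of phase change \cite{Ell85},
are ill-posed, and their effective dynamics depends on how they are regularized.
The regularization considered here is the bilinear lattice
\begin{equation}\label{eq:lattice}
  \dot u_j=\Delta p_j,\qquad p_j=u_j-\sgn u_j,\qquad j\in\Z,\quad t\geq0,
\end{equation}
where $\Delta p_j=p_{j+1}-2p_j+p_{j-1}$ and $\sgn 0=+1$. One looks at solutions
that are positive to the left and negative to the right of a single interface,
and asks how they behave in the variables
\[
  \tau=\eps^2t,\qquad \xi=\eps j
\]
as $\eps\to0$. The expected answer is that $p$ tends to a continuous function
$P$, which solves the heat equation away from a curve $\xi=\xi^*(\tau)$ and obeys
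\begin{equation}\label{eq:stefan}
  2\dot\xi^*=\jump{\partial_\xi P},\qquad \dot\xi^*\geq0,\qquad
  P=1\ \text{ if }\ \dot\xi^*>0
\end{equation}
on that curve. Here $\jump{\cdot}$ is the right limit minus the left limit.

\medskip
Hysteretic interface conditions of this kind come from the study of viscous
regularizations \cite{Plo94,EP04}. For lattices, standing interfaces are treated
in \cite{GN11,BGN13}, and the justification of \eqref{eq:stefan} for moving
interfaces is due to Helmers and Herrmann \cite{HH13}. They write $p$ as a
solution of the discrete heat equation plus a sum of discrete heat kernels, one
for each phase transition. After bounding the time between transitions, they
regularize every kernel in time, derive uniform H\"older and Lebesgue estimates
for the regularized sum, and extract a convergent subsequence. They obtain
uniqueness of the limit from an $L^1$-contraction inequality in the manner of
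Hilpert and Visintin \cite{Hil89,Vis06}, which first requires time regularity
in $H^{-1}$. The later works \cite{HH18}, on a trilinear lattice, and
\cite{HJ24}, on a time-discrete scheme, likewise rest on uniform H\"older
estimates for a regular part of such a sum.

The purpose of this paper is to reprove the main result of \cite{HH13} without
these estimates and without the contraction inequality. The precise statements
are Theorems \ref{thm:micro}, \ref{thm:limit}, \ref{thm:unique} and Corollary
\ref{cor:all}. They contain Theorems 3.2, 3.16, 3.18 and Corollary 3.19 of
\cite{HH13} (numbered as in the arXiv version); see Remark \ref{rem:compare}.

\begin{result}
The following holds for the lattice \eqref{eq:lattice}.
\begin{enumerate}
\item \emph{Microscopic solutions:} Single-interface data generate a unique
global single-interface solution, in which the sites change from the negative
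to the positive phase one at a time.
\item \emph{Macroscopic limit:} Suppose that the rescaled initial values of $p$
are uniformly Lipschitz and converge.
\begin{enumerate}
\item \emph{Convergence:} The interfaces converge uniformly to a nondecreasing
Lipschitz curve $\xi^*$. The fields $p$ and $u$ converge strongly to a continuous
function $P$ and to $U=P+\sgn(\xi^*-\xi)$.
\item \emph{Limit dynamics:} $P$ is a smooth solution of the heat equation off
the interface. On the interface it takes values in $[-1,1]$ and satisfies
\eqref{eq:stefan}.
\item \emph{Uniqueness:} The limit problem has no other solution with the same
initial data.
\end{enumerate}
\end{enumerate}
\end{result}

Two arguments account for the simplification. First, we apply compactness only
to the interface curves and the initial data. Once the curves converge, the sum
of discrete kernels is a Riemann sum for an explicit heat potential. The
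regularity of the limit and the Stefan condition are then read off from a
formula, and the flow rule follows from one exact identity at the transition
times. This single step (Lemma \ref{lem:riemann}) replaces the chain of lattice
estimates in \cite[\S3.3]{HH13}. Second, if one of two limit interfaces is ahead
of the other by a record distance, then its potential at its own tip is strictly
larger than that of the other curve, which contradicts the flow rule. This uses
only the monotonicity of the Gaussian, although, unlike Hilpert's method, it
gives no $L^1$-stability estimate.

The remaining ingredients are known, and we prove them for completeness. The
microscopic construction, the representation formula, and the observation that
only the latest transition obstructs uniform convergence are from \cite{HH13}.
The use of a piecewise linear majorant to bound the interface speed is taken
from \cite{HH18,HJ24}. Heat potentials for Stefan problems \cite[Ch.~8]{Fri64}
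and the local limit theorem for random walks \cite{LL10} are classical. Our
uniqueness argument is in the spirit of the sliding method \cite{BN91}, and a
related shift of indices at a record value is used for waiting times in
\cite[Lemma 3.8]{HH13}. We do not know of an earlier uniqueness proof of this
kind for \eqref{eq:stefan}.

In \S\ref{sec:model} we formulate the limit problem and express its solutions by
heat potentials. The lattice solutions are constructed in \S\ref{sec:micro}, and
their interface speed is bounded in \S\ref{sec:speed}. The Riemann sum argument
is in \S\ref{sec:riemann}, and \S\ref{sec:limit} contains the limit and
uniqueness theorems. Appendix \ref{sec:kernel} supplies two standard comparisons
between discrete and continuous heat flow.

\section{The limit model and its heat potential}\label{sec:model}

We fix $0<\tau_\fin<\infty$ and put $I=[0,\tau_\fin]$ and $\Omega=I\times\R$.
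The letters $c$ and $C$ denote positive absolute constants, and
\[
  G(\tau,\xi)=(4\pi\tau)^{-1/2}\exp\bigl(-\xi^2/(4\tau)\bigr)
\]
is the heat kernel. If $F$ is Lipschitz with constant $\alpha$, then
$W(\tau,\cdot)=G(\tau,\cdot)*F$ satisfies the elementary bounds
\begin{equation}\label{eq:W}
  |\partial_\xi W|\leq\alpha,\qquad
  |W(\tau+h,\xi)-W(\tau,\xi)|\leq\alpha\sqrt{2h},\qquad
  |\partial_\xi^4W|=|\partial_\xi^3G*F'|\leq C\alpha\tau^{-3/2}.
\end{equation}

\begin{definition}[limit problem]\label{def:limit}
Let $P_\ini$ be continuous with at most linear growth, and set
$Q(\tau,\cdot)=G(\tau,\cdot)*P_\ini$. Let $\xi^*\colon I\to\R$ be Lipschitz and
nondecreasing, and let $P$ be continuous on $\Omega$ with $P(0,\cdot)=P_\ini$
and $P-Q$ bounded. The pair $(P,\xi^*)$ \emph{solves the limit problem} if
\begin{enumerate}
\item[(i)] $\partial_\tau(P+\mu)=\partial_\xi^2P$ holds in the sense of
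distributions, where $\mu(\tau,\xi)=\sgn(\xi^*(\tau)-\xi)$;
\item[(ii)] $P\geq-1$ on $\Omega$, and $P(\tau,\xi)\leq1$ for $\xi\geq\xi^*(\tau)$;
\item[(iii)] $P(\tau,\xi^*(\tau))=1$ for almost every $\tau$ with
$\dot\xi^*(\tau)>0$.
\end{enumerate}
\end{definition}

As in \cite{HH13}, condition (i) is the weak form of the heat equation off the
interface together with the Stefan condition $2\dot\xi^*=\jump{\partial_\xi P}$.
It is linear in $P$ and can be solved explicitly by means of the \emph{heat
potential}
\begin{equation}\label{eq:V}
  V[\xi^*](\tau,\xi)
  =\int_0^\tau G\bigl(\tau-s,\,\xi-\xi^*(s)\bigr)\,\dot\xi^*(s)\dd s .
\end{equation}

\begin{lemma}[properties of the heat potential]\label{lem:V}
Let $0\leq\dot\xi^*\leq L$. Then $V=V[\xi^*]$ is $\frac12$-H\"older continuous on
$\Omega$ and satisfies
\[
  0\leq V\leq L\sqrt\tau,\qquad
  \|V(\tau,\cdot)\|_{L^1(\R)}\leq L\tau,\qquad
  \|\partial_\xi V(\tau,\cdot)\|_{L^2(\R)}\leq CL\tau^{1/4}.
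\]
For $P$ as in Definition \ref{def:limit}, condition \textup{(i)} is equivalent
to $P=Q-2V$.
\end{lemma}

\begin{proof}
The three bounds follow by integrating $G(s,\cdot)\leq(4\pi s)^{-1/2}$,
$\|G(s,\cdot)\|_{L^1}=1$, and $\|\partial_\xi G(s,\cdot)\|_{L^2}=Cs^{-3/4}$ over
$s$. The last bound gives H\"older continuity in $\xi$. Since
$|\partial_sG(s,\cdot)|\leq Cs^{-3/2}$, we also have
\[
  |V(\tau+h,\xi)-V(\tau,\xi)|
  \leq L\sqrt h+CL\int_0^\infty\min\{s^{-1/2},hs^{-3/2}\}\dd s\leq CL\sqrt h .
\]
By Duhamel's formula, $(\partial_\tau-\partial_\xi^2)V
=\dot\xi^*(\tau)\,\delta_{\xi^*(\tau)}=\frac12\partial_\tau\mu$. Thus (i) says
that $P-Q+2V$ solves the heat equation. This function is bounded, continuous,
and zero at $\tau=0$, so it solves the heat equation if and only if it vanishes.
\end{proof}

\section{Rigorous analysis of the lattice}

We write $\delta^k$ for the $k$-th unit sequence and $g(t)=e^{t\Delta}\delta^0$
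for the discrete heat kernel. Its properties are listed in Lemma
\ref{lem:kernel}.

\subsection{Construction of single-interface solutions}\label{sec:micro}

Let $\sigma^k_j=+1$ for $j<k$ and $\sigma^k_j=-1$ for $j\geq k$. The states with
an interface at $k$ are
\[
  X_k=\Bigl\{u=p+\sigma^k\;:\;p\in\ell^\infty(\Z),\quad
  \inf_{j\in\Z}p_j>-1,\quad\sup_{j\geq k}p_j<1\Bigr\}.
\]
These are the state spaces of \cite{HH13}, written in terms of $p$. On $X_k$ we
have $\sgn u=\sigma^k$, so \eqref{eq:lattice} reduces to $\dot p=\Delta p$. After
a shift of the index we may assume that the initial state lies in $X_1$.

\begin{definition}[single-interface solution]
A continuous map $u\colon[0,\infty)\to\ell^\infty(\Z)$ is a
\emph{single-interface solution} if there are times
$0=t_0<t_1\leq t_2\leq\dots\leq\infty$, strictly increasing as long as they are
finite, such that $u$ solves \eqref{eq:lattice} except at $t_1,t_2,\dots$, and
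for each $k\geq1$:
\begin{enumerate}
\item $u(t)\in X_k$ for $t_{k-1}<t<t_k$;
\item if $t_k<\infty$, then $u_k(t_k)=0$ and $\dot u_k(t_k+0)>0$.
\end{enumerate}
\end{definition}

\begin{theorem}[microscopic existence and uniqueness]\label{thm:micro}
Each $u(0)\in X_1$ generates exactly one single-interface solution. It satisfies
$u_j(t)\leq D:=\max\{2,\sup_ju_j(0)\}$, and for all $k\geq1$ with $t_k<\infty$
\[
  u_{k-1}(t_k)>2,\qquad
  \dot u_k(t_k+0)=4+\dot u_k(t_k-0)\geq4,\qquad
  t_{k+1}-t_k\geq\tfrac12\ln\frac{D+2}{D-2}.
\]
Moreover, $p=q+r$ with
\begin{equation}\label{eq:rep}
  q(t)=e^{t\Delta}p(0),\qquad
  r_j(t)=-2\sum_{k\geq1:\ t_k\leq t}g_{j-k}(t-t_k).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the solution is known up to $t_{k-1}<\infty$, and that at this time
$u=p+\sigma^k$ with
\begin{equation}\label{eq:ind}
  -1\leq p\leq D-1,\qquad\inf_{j\neq k-1}p_j>-1,\qquad\sup_{j\geq k}p_j<1 .
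\end{equation}
This is true for $k=1$.

\step{Linear evolution}
The only possible continuation in $X_k$ is
$p(t)=e^{(t-t_{k-1})\Delta}p(t_{k-1})$. Let $t_k\in(t_{k-1},\infty]$ be the first
time at which it reaches $\sup_{j\geq k}p_j=1$. For $t>t_{k-1}$, each $p_j(t)$ is
an average of the values in \eqref{eq:ind}, in which the site $k-1$ has weight
at most $g_0(t-t_{k-1})<1$. Hence $\inf_jp_j(t)>-1$ and $p(t)\leq D-1$. In
particular, $u(t)\in X_k$ and $u(t)\leq D$ on $(t_{k-1},t_k)$.

\step{Phase transition}
Let $t_k<\infty$. For $j>k$, both neighbours of $p_j$ are at most $1$, so
$\frac{\mathrm d}{\mathrm dt}(1-p_j)\geq-2(1-p_j)$ and therefore
$\sup_{j>k}p_j(t_k)<1$. It follows that $p_k(t_k-0)=1$. Thus $t_k$ is the first
zero of $u_k$, and there is no other choice for the transition time. From
\[
  0\leq\dot p_k(t_k-0)=p_{k-1}(t_k)+p_{k+1}(t_k)-2
\]
we get $p_{k-1}(t_k)>1$, that is, $u_{k-1}(t_k)>2$. At $t_k$ the sign pattern
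changes to $\sigma^{k+1}$, so that
\begin{equation}\label{eq:jump}
  p(t_k)=p(t_k-0)-2\delta^k,\qquad p_k(t_k)=-1 .
\end{equation}
This raises $\dot u_k=\Delta p_k$ by $4$ and gives \eqref{eq:ind} with $k+1$ in
place of $k$.

\step{Iteration}
If $t_{k+1}<\infty$, then $p_k$ rises from $-1$ to a value above $1$ during
$[t_k,t_{k+1}]$, while $\dot p_k\leq D-2p_k$. This forces
$(D+2)e^{-2(t_{k+1}-t_k)}<D-2$, so the transition times do not accumulate.
Finally, \eqref{eq:rep} follows from \eqref{eq:jump} by superposition.
\end{proof}

\subsection{A uniform bound for the interface speed}\label{sec:speed}

From now on we consider a family of solutions indexed by $0<\eps\leq1$, and
suppress the dependence of $u$, $p$, and $t_k$ on $\eps$.

\begin{assumption}[Lipschitz initial data]\label{ass}
There is $\alpha>0$ such that, for every $\eps$, we have $u(0)\in X_1$ and
$|p_{j+1}(0)-p_j(0)|\leq\alpha\eps$ for all $j\in\Z$.
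\end{assumption}

\begin{lemma}[waiting time]\label{lem:wait}
There is a constant $L=C\alpha$ such that $t_{k+1}-t_k\geq1/(L\eps)$ for all
$k\geq1$ with $t_k<\infty$.
\end{lemma}

\begin{proof}
\step{Majorant}
Put $b^k_j=1+\alpha\eps\max\{k-j,0\}$, so that $\Delta b^k=\alpha\eps\delta^k$.
We claim that $p\leq b^k$ on $[t_{k-1},t_k)$. Assumption \ref{ass} gives
$p(0)\leq b^1$. If $p(t_{k-1})\leq b^k$, then the inequality persists for
$j\geq k$ by the definition of $X_k$, and for $j<k$ by the maximum principle.
Indeed, with $z=p-b^k$ and $M=\sup_j\max\{z_j,0\}$ we have $\dot z_j+2z_j\leq2M$
for $j<k$, so $e^{2t}M(t)\leq2\int_{t_{k-1}}^te^{2s}M(s)\dd s$, and $M=0$ by
Gronwall's lemma. Now \eqref{eq:jump} yields
\begin{equation}\label{eq:major}
  p(t_k)\leq b^k-2\delta^k\leq b^{k+1},
\end{equation}
and the claim follows by induction.

\step{Recovery of $p_k$}
Let $s=t_{k+1}-t_k$ be finite. We apply $e^{s\Delta}$ to the first inequality in
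\eqref{eq:major} and use $p_k(t_{k+1})>1$ to obtain
\[
  1<p_k(t_{k+1})\leq1+\alpha\eps\int_0^sg_0(t)\dd t-2g_0(s).
\]
By \eqref{eq:g0}, the integral is at most $Cs(1+s)^{-1/2}\leq Cs\,g_0(s)$.
Division by $g_0(s)$ gives $2\leq C\alpha\eps s$.
\end{proof}

\subsection{Convergence to the heat potential}\label{sec:riemann}

For $\xi\in[\eps j-\eps/2,\eps j+\eps/2)$ we set
$P_\eps(\tau,\xi)=p_j(\tau/\eps^2)$, and we define $U_\eps$, $Q_\eps$, $R_\eps$
from $u$, $q$, $r$ in the same way. With $\tau_k=\eps^2t_k$, the rescaled
interface is $\xi_\eps(\tau)=\eps k$ for $\tau_k\leq\tau<\tau_{k+1}$. Lemma
\ref{lem:wait} states that $\tau_{k+1}-\tau_k\geq\eps/L$ for $k\geq1$, and hence
\begin{equation}\label{eq:lip}
  \xi_\eps(0)=0,\qquad
  0\leq\xi_\eps(\tau')-\xi_\eps(\tau)\leq L(\tau'-\tau)+\eps
  \quad\text{for }\tau\leq\tau'.
\end{equation}
We single out the contribution of the latest transition,
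\[
  S_\eps(\tau,\xi)=2g_{j-k}\bigl((\tau-\tau_k)/\eps^2\bigr)
  \qquad\text{for }\tau_k\leq\tau<\tau_{k+1},\quad k\geq1,
\]
with $j$ as above and $S_\eps=0$ for $\tau<\tau_1$. The normalization of $g$ and
\eqref{eq:jump} give
\begin{equation}\label{eq:S}
  0\leq S_\eps\leq2,\qquad\int_\R S_\eps(\tau,\xi)\dd\xi\leq2\eps,\qquad
  (P_\eps+S_\eps)\bigl(\tau_k,\xi_\eps(\tau_k)\bigr)=1\quad(k\geq1).
\end{equation}

\begin{lemma}[Riemann sums]\label{lem:riemann}
If $\xi_\eps\to\xi^*$ uniformly on $I$ along a sequence $\eps\to0$, then
$R_\eps+S_\eps\to-2V[\xi^*]$ uniformly on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip} we have $0\leq\dot\xi^*\leq L$. Fix $\delta>0$ and
$(\tau,\xi)\in\Omega$, and put $\eta=\eps+\sup_I|\xi_\eps-\xi^*|$. According to
\eqref{eq:rep}, the value of $-\frac12(R_\eps+S_\eps)$ at $(\tau,\xi)$ is the sum
of $g_{j-k}((\tau-\tau_k)/\eps^2)$ over all transitions up to time $\tau$ except
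the latest. We split this sum and the integral \eqref{eq:V} at time $\tau-\delta$.

\step{Recent transitions}
The $n$-th transition before the latest one satisfies $\tau-\tau_k\geq n\eps/L$.
By \eqref{eq:g0}, the terms with $\tau_k>\tau-\delta$ therefore add up to at most
\[
  C\sum_{1\leq n\leq L\delta/\eps}\sqrt{L\eps/n}\leq CL\sqrt\delta .
\]
The times $s>\tau-\delta$ contribute at most $L\sqrt\delta$ to \eqref{eq:V}.

\step{Old transitions}
Let $\tau\geq\delta$, as otherwise nothing remains. The constants in $O(\cdot)$
below depend only on $\delta$, $L$, and $\tau_\fin$. The kernel $G$ is bounded and
Lipschitz on $[\delta,\infty)\times\R$, so
\[
  f(s)=G\bigl(\tau-s,\,\xi-\xi^*(s)\bigr),\qquad0\leq s\leq\tau-\delta,
\]
satisfies $|f|+|f'|=O(1)$. For $\tau_k\leq\tau-\delta$, the local limit theorem
\eqref{eq:llt} and $\eps k=\xi_\eps(\tau_k)$ give
\[
  g_{j-k}\bigl((\tau-\tau_k)/\eps^2\bigr)
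  =\eps\,G\bigl(\tau-\tau_k,\,\eps j-\xi_\eps(\tau_k)\bigr)+O(\eps^3)
  =\eps f(\tau_k)+O(\eps\eta).
\]
There are $O(1/\eps)$ such terms, and omitting the latest one changes their sum
by $O(\eps)$. Since $\mathrm d\xi_\eps=\eps\sum_{k\geq1}\delta_{\tau_k}$, they
add up to
\[
  \int_{[0,\tau-\delta]}f\dd\xi_\eps+O(\eta)
  =\int_0^{\tau-\delta}f(s)\,\dot\xi^*(s)\dd s+O(\eta),
\]
where we integrated $\int f\dd(\xi_\eps-\xi^*)$ by parts. The last integral is
the remaining part of \eqref{eq:V}.

The total error is thus at most $CL\sqrt\delta+O(\eta)$, uniformly on $\Omega$.
We let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Limit dynamics and uniqueness of the interface}\label{sec:limit}

By \eqref{eq:lip}, Assumption \ref{ass}, and $|p_1(0)|<1$, the Arzel\`a--Ascoli
theorem applies to piecewise linear interpolants of $\xi_\eps$ and
$P_\eps(0,\cdot)$. Every sequence $\eps\to0$ therefore has a subsequence along
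which
\begin{equation}\label{eq:sub}
  \xi_\eps\to\xi^*\ \text{ uniformly on }I,\qquad
  P_\eps(0,\cdot)\to P_\ini\ \text{ locally uniformly on }\R .
\end{equation}
Here $\xi^*(0)=0$, $0\leq\dot\xi^*\leq L$, and $|P_\ini'|\leq\alpha$.

\begin{theorem}[limit along subsequences]\label{thm:limit}
Suppose that Assumption \ref{ass} and \eqref{eq:sub} hold, and put
\[
  Q(\tau,\cdot)=G(\tau,\cdot)*P_\ini,\qquad R=-2V[\xi^*],\qquad
  P=Q+R,\qquad U=P+\mu .
\]
\begin{enumerate}
\item $R_\eps+S_\eps\to R$ uniformly and $Q_\eps\to Q$ locally uniformly on
$\Omega$. The latter convergence is uniform if that of the initial data is.
Moreover, $P_\eps\to P$ and $U_\eps\to U$ in $L^\infty(I;L^s_\loc(\R))$ for
$1\leq s<\infty$.
\item $Q$, $R$, and $P$ are locally $\frac12$-H\"older continuous, and
$P(\tau,\cdot)\to P_\ini$ uniformly as $\tau\to0$. The function $R$ is bounded,
with $R\in L^\infty(I;L^1(\R))$ and $\partial_\xi R\in L^\infty(I;L^2(\R))$. If
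$P_\ini$ is bounded, so are $Q$ and $P$. For $\tau>0$, the functions $P$ and $U$
are smooth off the interface.
\item $(P,\xi^*)$ solves the limit problem, and $\xi^*$ is constant near every
$\tau\in I$ with $P(\tau,\xi^*(\tau))\neq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Convergence and regularity}
Lemmas \ref{lem:riemann} and \ref{lem:Q} give the convergence of $R_\eps+S_\eps$
and $Q_\eps$. In particular,
\begin{equation}\label{eq:unif}
  P_\eps+S_\eps\to P\quad\text{locally uniformly on }\Omega .
\end{equation}
By \eqref{eq:S}, $S_\eps\to0$ in $L^\infty(I;L^s(\R))$. The difference
$U_\eps-P_\eps$ equals $+1$ for $\xi<\xi_\eps(\tau)+\eps/2$ and $-1$ otherwise,
so the first assertion follows. Lemma \ref{lem:V} and \eqref{eq:W} yield the
regularity statements as well as condition (i) of Definition \ref{def:limit}.
Off the interface, (i) is the heat equation, whose weak solutions are smooth.

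\step{Constraints and flow rule}
The inequalities $P_\eps\geq-1$ on $\Omega$ and $P_\eps\leq1$ for
$\xi\geq\xi_\eps(\tau)+\eps/2$ pass to the limit in $L^1_\loc(\R)$ for each
$\tau$. As $P$ is continuous, this proves (ii).

By \eqref{eq:sub} and \eqref{eq:unif}, the functions
$s\mapsto(P_\eps+S_\eps)(s,\xi_\eps(s))$ converge uniformly on $I$ to the
continuous function $s\mapsto P(s,\xi^*(s))$. If the limit differs from $1$ at
$\tau$, then there is an interval $J$, a neighbourhood of $\tau$ in $I$, on which
these functions omit the value $1$ for all small $\eps$. By the last identity in
\eqref{eq:S}, $J$ contains no transition time. Hence $\xi_\eps$ is constant on
$J$, and so is $\xi^*$. This implies (iii).
\end{proof}

For uniqueness we need only two properties of the Gaussian:
\begin{equation}\label{eq:mono}
  G(t,z)\ \text{ decreases in $z$ for $z\geq0$, and decreases in $t$ for
  $2t\geq z^2$.}
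\end{equation}
The second one follows from $\partial_tG=(z^2-2t)\,G/(4t^2)$.

\begin{theorem}[uniqueness for the limit problem]\label{thm:unique}
Two solutions $(P_1,\xi_1)$ and $(P_2,\xi_2)$ of the limit problem with the same
$P_\ini$ and with $\xi_1(0)=\xi_2(0)$ coincide.
\end{theorem}

\begin{proof}
Lemma \ref{lem:V} gives $P_i=Q-2V_i$ with $V_i=V[\xi_i]$, so it suffices to prove
$\xi_1=\xi_2$. Let $L>0$ be a Lipschitz constant for both curves. We show that if
they agree on $[0,a]$, then they also agree on $[a,b]$, where
$b=\min\{a+2/L^2,\tau_\fin\}$. Finitely many such steps exhaust $I$.

Suppose instead that $m=\max_{[a,b]}|\xi_1-\xi_2|>0$. Let $\tau\in(a,b]$ be the
first time at which this maximum is attained, and label the curves so that
\[
  x:=\xi_1(\tau)=\xi_2(\tau)+m .
\]

\step{The flow rule at the leading tip}
For $s<\tau$ we have $\xi_1(s)<\xi_2(s)+m\leq x$. Thus $\dot\xi_1>0$ on a set of
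positive measure in every interval $(s,\tau)$, and (iii) together with continuity
gives $P_1(\tau,x)=1$. On the other hand, $P_2(\tau,x)\leq1$ by (ii). Therefore
\begin{equation}\label{eq:contra}
  V_1(\tau,x)\leq V_2(\tau,x).
\end{equation}

\step{Sliding}
Put $y_0=\xi_1(a)=\xi_2(a)$. For $y_0<y<\xi_i(\tau)$, let $T_i(y)\in(a,\tau)$ be
the first time at which $\xi_i$ reaches $y$. The substitution $y=\xi_i(s)$ in
\eqref{eq:V} gives
\[
  V_i(\tau,x)=V_0+\int_{y_0}^{\xi_i(\tau)}G\bigl(\tau-T_i(y),\,x-y\bigr)\dd y,
\]
where $V_0$ is the common contribution of the times $s\leq a$. Now let
$y_0+m<y<x$. Since $\xi_2\geq\xi_1-m$ on $[a,\tau]$ and $L^2(\tau-a)\leq2$, we have
\[
  T_2(y-m)\leq T_1(y),\qquad
  (x-y)^2\leq L^2\bigl(\tau-T_1(y)\bigr)^2\leq2\bigl(\tau-T_1(y)\bigr).
\]
The two properties in \eqref{eq:mono}, applied in turn, show that
\[
  G\bigl(\tau-T_2(y-m),\,x-y+m\bigr)\leq G\bigl(\tau-T_2(y-m),\,x-y\bigr)
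  \leq G\bigl(\tau-T_1(y),\,x-y\bigr).
\]
Integrating over $y$, we arrive at
\[
  V_2(\tau,x)\leq V_0+\int_{y_0+m}^xG\bigl(\tau-T_1(y),\,x-y\bigr)\dd y
  <V_1(\tau,x).
\]
The last inequality is strict because the omitted integral over $(y_0,y_0+m)$ is
positive. This contradicts \eqref{eq:contra}.
\end{proof}

\begin{corollary}[convergence of the whole family]\label{cor:all}
If Assumption \ref{ass} holds and $P_\eps(0,\cdot)\to P_\ini$ locally uniformly
as $\eps\to0$, then \eqref{eq:sub} and the conclusions of Theorem \ref{thm:limit}
hold without passing to a subsequence.
\end{corollary}

\begin{proof}
Every sequence $\eps\to0$ has a subsequence satisfying \eqref{eq:sub}, and by
Theorems \ref{thm:limit} and \ref{thm:unique} the limit curve is always the same.
\end{proof}

\begin{remark}[comparison with \cite{HH13}]\label{rem:compare}\leavevmode
\begin{enumerate}
\item Assumption 3.6 of \cite{HH13} consists of Assumption \ref{ass} and two
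bounds for $\Delta p(0)$, which we do not need. Boundedness of $Q$ and $P$, and
uniform convergence of $Q_\eps$ on all of $\Omega$, are stated there without
further hypotheses. Evaluation at $\tau=0$ shows that they presuppose the
corresponding properties of the initial data, as made explicit in Theorem
\ref{thm:limit}.
\item Uniform convergence to $R$ is stated in \cite{HH13} for a function
$R_{1,\eps}$, in which each kernel in \eqref{eq:rep} is replaced by a linear ramp
in time during a macroscopic period $d_*\eps$ that is shorter than the waiting
time. This affects only the latest term and makes it at most $2g_0(d_*/\eps)$ in
modulus. Hence $R_{1,\eps}=R_\eps+S_\eps+O(\sqrt\eps)$ uniformly, and Theorem
\ref{thm:limit} contains that statement as well.
\item The informal summary in \cite{HH13} writes $P=U-\sgn U$, while the precise
statement uses $\mu$, as we do. By (ii), $\mu$ and $\sgn U$ can differ only where
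$P=1$ to the right of the interface. The strong maximum principle excludes this
for $\tau>0$ unless $P_\ini\equiv1$ on $[0,\infty)$.
\end{enumerate}
\end{remark}

\appendix
\section{Discrete and continuous heat flow}\label{sec:kernel}

The operator $\Delta+2$ is the sum of two shifts. Hence
$e^{t\Delta}=e^{-2t}e^{t(\Delta+2)}$ is order preserving, also on sequences of
linear growth, and it fixes constants. It follows that $g_j(t)\geq0$ and
$\sum_jg_j(t)=1$.

\begin{lemma}[local limit theorem]\label{lem:kernel}
For $t>0$ and $j\in\Z$ we have $g_j(t)\leq g_0(t)<1$ and
\begin{gather}
  |g_j(t)-G(t,j)|\leq Ct^{-3/2},\label{eq:llt}\\
  c\,(1+t)^{-1/2}\leq g_0(t)\leq C(1+t)^{-1/2}.\label{eq:g0}
\end{gather}
\end{lemma}

\begin{proof}
With $\rho(\kappa)=2-2\cos\kappa$, Fourier inversion gives
\[
  g_j(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-t\rho(\kappa)}\cos(j\kappa)\dd\kappa,
  \qquad
  G(t,j)=\frac1{2\pi}\int_\R e^{-t\kappa^2}\cos(j\kappa)\dd\kappa,
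\]
which shows $g_j\leq g_0$ and $0<g_0<1$. For $|\kappa|\leq\pi$ we have
$\kappa^2/4\leq\rho(\kappa)$ and $0\leq\kappa^2-\rho(\kappa)\leq\kappa^4$, so the
two exponentials differ by at most $t\kappa^4e^{-t\kappa^2/4}$. For
$|\kappa|>\pi$ we use $e^{-t\kappa^2}\leq\kappa^2e^{-t\kappa^2}$. Both bounds
have integral $Ct^{-3/2}$ over $\R$, which proves \eqref{eq:llt}. Consequently,
the positive continuous function $\sqrt{1+t}\,g_0(t)$ on $[0,\infty)$ tends to
$(4\pi)^{-1/2}$ at infinity, and \eqref{eq:g0} follows.
\end{proof}

\begin{lemma}[convergence of the regular part]\label{lem:Q}
Let Assumption \ref{ass} hold. If $P_\eps(0,\cdot)\to P_\ini$ locally uniformly,
or uniformly, then $Q_\eps\to Q$ on $\Omega$ in the same sense.
\end{lemma}

\begin{proof}
Let $F_\eps$ be the piecewise linear function with $F_\eps(\eps j)=p_j(0)$, and
put $W_\eps(\tau,\cdot)=G(\tau,\cdot)*F_\eps$. By \eqref{eq:W} and Taylor's
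formula, $w_j(t)=W_\eps(\eps^2(1+t),\eps j)$ satisfies
\[
  |w_j(0)-q_j(0)|\leq C\alpha\eps,\qquad
  |\dot w_j-\Delta w_j|\leq C\alpha\eps\,(1+t)^{-3/2}.
\]
Duhamel's formula gives $|w_j-q_j|\leq C\alpha\eps$, and then \eqref{eq:W} gives
$|Q_\eps-W_\eps|\leq C\alpha\eps$ on $\Omega$. Finally, $F_\eps\to P_\ini$ in the
assumed sense and $|F_\eps(\xi)|\leq1+\alpha(1+|\xi|)$, so $W_\eps\to Q$ in that
sense too.
\end{proof}

\end{document}
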